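# Classification of the nonnegative solutions of integro-differential equations with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all nonnegative solutions of $\partial_tu=Lu-u^p$ for a broad class of generators $L$ with jumps when $p>2$. Every solution is an increasing limit of solutions with measure data, and we determine exactly when two data give the same solution. For $L=-(-\Delta)^{\alpha/2}$ on $\mathbb R^d$ we treat every $p>1$: all solutions are such limits if and only if $p\notin[1+\alpha/d,2]$. For $p<1+\alpha/d$ the initial trace determines the solution. Inside the exceptional interval, sets of zero capacity can carry nontrivial singularities.

## 1. Introduction

Let $L$ generate a Markov process $X$ on $\mathbb R^d$. Let $p>1$, $q=p-1$ and $r=p/q$. We study the nonnegative solutions of
$$\partial_tu=Lu-u^p\qquad\text{on }(0,\infty)\times\mathbb R^d.\tag{1}$$
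Equivalently, $Y_s=u(T-s,X_s)$ solves the backward equation $dY=Y^pds+d(\text{martingale})$ on $[0,T)$, with a possibly infinite terminal value. For jump diffusions, Popier [P] constructed the minimal solution with a given singular terminal function. We ask what all the solutions are, and when the minimal one is unique.

### Previous results

For $L=\Delta$ the answer is known. If $p<1+2/d$, solutions correspond bijectively to initial traces $(\Sigma,\mu)$, where $\Sigma$ is a closed blow-up set and $\mu$ is a Radon measure on its complement (Le Gall [LG], Marcus–Véron [MV]). For larger $p$, Gkikas and Véron [GV] proved that every solution is *σ-moderate*, meaning an increasing limit of solutions with measure data, and is determined by a finer trace. This followed the solution of the elliptic problem of Dynkin and Kuznetsov by Mselati [Ms], Dynkin [D] and Marcus [Ma].

For the fractional Laplacian, Chen, Véron and Wang [CVW] treated isolated singularities. Chen and Véron [CV] defined the initial trace and identified the admissible finite measures. Hughes [H] proved existence and non-existence results for prescribed blow-up sets.

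For jump diffusions, [P] shows that the minimal solution attains its data if $p>3$, the blow-up set has a compact $C^2$ boundary, and jumps cannot leave that set, among other conditions. Cacitti-Holland, Denis and Popier [CDP] found the threshold $p=2$ for attainment in a Poisson example.

To my knowledge, no classification, and no uniqueness theorem for general blow-up sets, was known for a generator with jumps.

### Setting

Let $X$ be conservative and càdlàg, with a jointly continuous transition density $h_t(x,y)$ and semigroup $P_t$. Assume there are $\alpha\in(0,2]$ and $\gamma>0$ such that, for $0<t,\rho\le1$:

* **(H1)** $\int_{|x-y|>\rho}(h_t(x,y)+h_t(y,x))\,dy\le C(t/\rho^\alpha)^\gamma$, and $\int h_t(x,y)\,dx\to1$ uniformly in $y$ as $t\to0$.
* **(H2)** $\int\sup_{|z-y|\le t^{1/\alpha}}h_t(x,z)\,dy\le C$.
* **(H3)** For each $K$ there is $c_K>0$ with $h_t(x,y)\ge c_Kt^{-d/\alpha}$ whenever $|x-y|^\alpha\le Kt$.

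The hypotheses hold with $\gamma=1$ in the following cases.

* Every Lévy process with nondegenerate Gaussian part and arbitrary Lévy measure, with $\alpha=2$. Indeed, $h_t$ is an average of Gaussian translates and $\mathbb E(1\wedge|X_t-X_0|^2)\le Ct$.
* Symmetric measurable jump kernels comparable to $|x-y|^{-d-\alpha}$, with $\alpha<2$ [CK1].
* The sum of such an operator and a symmetric uniformly elliptic divergence-form operator, now with $\alpha=2$ [CK2].

For the divergence-form operator alone, Aronson's Gaussian bounds give every $\gamma$.

A *solution* is a Borel function $u\ge0$ with
$$u(t)+\int_s^tP_{t-\sigma}\big(u(\sigma)^p\big)\,d\sigma=P_{t-s}u(s)<\infty,\qquad 0<s<t.$$
Write $P_t\nu=\int h_t(\cdot,y)\nu(dy)$. Let $\mathcal M$ be the set of finite positive measures with
$$\|\nu\|_*^p:=\int_0^1\|P_t\nu\|_p^p\,dt<\infty.$$
Each $\nu\in\mathcal M$ is the initial value of a solution $u_\nu$, constructed in Section 2. Let $\mathcal N$ consist of the limits of increasing sequences $\mu_n\in\mathcal M$. These limits need not be σ-finite. A solution is *σ-moderate* if it equals $\lim u_{\mu_n}$ for such a sequence.

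Let Cap be the Bessel capacity $C_{\alpha/p,\,r}$. A Borel set $O$ is *quasi-open* if there are open sets $G$ of arbitrarily small capacity for which $O\cup G$ is open.

### Results

**Theorem 1.** *Assume (H1)–(H3) and $\gamma q>1$.*

(a) *If $\mu_n\uparrow\mu\in\mathcal N$, then $u_\mu:=\lim u_{\mu_n}$ depends only on $\mu$. Every solution of (1) equals $u_\mu$ for some $\mu\in\mathcal N$.*

(b) *$u_\mu\le u_{\mu'}$ if and only if $\mu(O)\le\mu'(O)$ for every quasi-open $O$.*

(c) *If $F\subset O$, with $F$ compact and $O$ open, then*
$$\limsup_{t\to0}\int_Fu_\mu(t)\le\mu(O)\le\liminf_{t\to0}\int_Ou_\mu(t).$$

Thus solutions correspond bijectively to measures in $\mathcal N$ modulo agreement on quasi-open sets. For the jump processes above, the condition is $p>2$. For diffusions it is void, so the classification of [MV, GV] extends to measurable coefficients.

**Corollary 2.** *Under the same assumptions, let $g:\mathbb R^d\to[0,\infty]$ be continuous and $\Sigma=\{g=\infty\}$. Then $u_{g\,dx}$ is the smallest solution with*
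$$u(t,x)\to g(x_0)\quad\text{as }(t,x)\to(0,x_0),\text{ for every }x_0.\tag{2}$$
*It is the only one if and only if $\int_Og\,dx=\infty$ for every quasi-open $O$ with $\mathrm{Cap}(O\cap\Sigma)>0$.*

Quasi-open sets have Lebesgue density one at quasi-every one of their points. Hence uniqueness holds, for example, when $\Sigma$ is the closure of a Lipschitz domain.

**Theorem 3.** *Let $L=-(-\Delta)^{\alpha/2}$, $0<\alpha<2$. All solutions are σ-moderate if and only if $p\notin[1+\alpha/d,2]$. More precisely:*

(a) *If $p<1+\alpha/d$, every solution is σ-moderate and is uniquely determined by its initial trace $(\Sigma,\mu)$.*

(b) *If $1+\alpha/d\le p\le2$, there are a compact set $E$ of zero capacity and zero Hausdorff dimension, and a solution $u\not\equiv0$, such that $u(t)\to0$ uniformly outside each neighbourhood of $E$. This solution dominates no $u_\nu$ with $\nu\ne0$.*

Taking $\alpha$ small in (b) shows that the condition $p>2$ in Theorem 1 is sharp in every dimension.

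These results concern the absorption $u^p$ and nondegenerate generators. For attainment of the data, the method also covers the full setting of [P].

**Proposition 4.** *Under conditions (A)–(C) of [P], the minimal solution attains its terminal function at every point whenever $p>2$. No condition on the shape of the blow-up set, or on its relation to the jumps, is needed.*

The proof of Theorem 1 attaches to a difference of solutions a measure on paths, as in Föllmer [F]. This measure has finite energy, much like a flow on a tree. We show that its endpoint distribution has finite energy too, and conclude with a Hardy-type inequality.

## 2. Preliminaries

This section does not use $\gamma q>1$. Balls are closed, and weak convergence is tested against bounded continuous functions. Put $\kappa(t)=\sup_{s\le t,\,y}\int h_s(x,y)dx$. By (H1), $\kappa$ is finite, $\kappa(t)\to1$ as $t\to0$, and $P_t\nu\to\nu$ weakly.

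For a solution $u$, the function $y(s)=P_{t-s}u(s)(x)$ satisfies $y'\le-y^p$ by Jensen's inequality. Hence
$$u(t,x)\le(qt)^{-1/q}.\tag{3}$$
Solutions are therefore continuous, and pointwise limits of solutions are solutions.

If $u,v$ are solutions, let $w=u-v$ and $W=(u^p-v^p)/(u-v)$, with $W=pu^q$ where $u=v$. The Feynman–Kac formula gives
$$w(t,x)=\mathbb E_x\Big[w(s,X_{t-s})\exp\Big(-\int_s^tW(\sigma,X_{t-\sigma})d\sigma\Big)\Big].\tag{4}$$
Let $V_tf$ be the solution with bounded initial function $f\ge0$. By the standard comparison principle, $V_t$ is monotone, concave and subadditive, and
$$|V_tf-V_tf'|\le P_t|f-f'|,\qquad 0\le P_tf-V_tf\le\int_0^tP_{t-s}(P_sf)^p\,ds.\tag{5}$$

**Lemma 5.** *Let $A_t\nu(x)=t^{-d/\alpha}\nu(B(x,t^{1/\alpha}))$ and $t\le1$. Then $\|P_t\nu\|_p\asymp\|A_t\nu\|_p$. If $\nu'$ is obtained by transporting $\nu$ over distances at most $t^{1/\alpha}$, then $\|P_t\nu'\|_p\le C\|P_t\nu\|_p$.*

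*Proof.* Tile $\mathbb R^d$ by cubes $R$ of diameter $t^{1/\alpha}$. Hölder's inequality gives
$$(P_t\nu(x))^p\le\Big(\sum_R\Big(\frac{\nu(R)}{|R|}\Big)^q\int_Rh_t(x,y)\nu(dy)\Big)\Big(\sum_R|R|\sup_Rh_t(x,\cdot)\Big)^q.$$
The last factor is bounded by (H2). Integrating in $x$ gives
$$\|P_t\nu\|_p^p\le C\sum_R\nu(R)^p|R|^{-q}\le C\|A_t\nu\|_p^p.$$
By (H3), both $A_t\nu$ and $A_t\nu'$ are at most $CP_t\nu$. ∎

By Lemma 5 and Wolff's inequality [AH, §§3.6, 4.5], $\|\nu\|_*$ is comparable to the $L^p$ norm of the Bessel potential of $\nu$ of order $\alpha/p$. By duality [AH, §2.5], Cap is then comparable to the $L^r$ capacity of the kernel $h$ over $(0,1)\times\mathbb R^d$. We use two standard consequences [AH, §§2.3, 2.5, 6.1].

* **(C1)** $\nu(A)\le C\|\nu\|_*\mathrm{Cap}(A)^{1/r}$. Every Borel set of positive capacity carries a nonzero $\nu\in\mathcal M$.
* **(C2)** For $f\in L^r((0,1)\times\mathbb R^d)$, the function $\phi(y)=\iint h_t(x,y)f(t,x)\,dx\,dt$ is defined outside a set of zero capacity, and the sets $\{\phi>\lambda\}$ are quasi-open.

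For $\nu\in\mathcal M$, define $u_\nu(t)$ as the decreasing limit of $V_{t-\varepsilon}P_\varepsilon\nu$ as $\varepsilon\downarrow0$. It is a solution and is monotone in $\nu$. For $t\le1$,
$$0\le P_t\nu-u_\nu(t)\le\int_0^tP_{t-s}(P_s\nu)^p\,ds\le Ct^{-d/\alpha}\int_0^t\|P_s\nu\|_p^p\,ds.\tag{6}$$
For the last inequality, note that the integrand decreases in $s$ by Jensen's inequality, so it suffices to estimate it for $s\le t/2$. Integrating the middle inequality shows that $\|P_t\nu-u_\nu(t)\|_1\to0$. Hence $u_\nu(t)\to\nu$ weakly.

Call $U\ge0$ a *supersolution* if each $U(s)$ is bounded and $U(t)\ge V_{t-s}U(s)$ for $s<t$. Put
$$\mathcal I(U)=\{\nu\in\mathcal M:u_\nu\le U\}.$$

**Lemma 6.** *Let $U$ be a supersolution.*

(i) *If $\nu\in\mathcal M$ and $\liminf_{\varepsilon\to0}\|(P_\varepsilon\nu-U(\varepsilon))^+\|_1=0$, then $\nu\in\mathcal I(U)$.*

(ii) *Suppose $s_j\to0$, $0\le f_j\le U(s_j)$, $f_j\,dx\to\nu$ weakly, and*
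$$\lim_{\varepsilon\to0}\limsup_j\int_0^\varepsilon\|P_\tau f_j\|_p^p\,d\tau=0.\tag{7}$$
*Then $\nu\in\mathcal I(U)$.*

(iii) *Any two elements of $\mathcal I(U)$ have a common upper bound in $\mathcal I(U)$.*

*Proof.* (i) By (5), $V_{t-\varepsilon}P_\varepsilon\nu\le U(t)+P_{t-\varepsilon}(P_\varepsilon\nu-U(\varepsilon))^+$. The kernel $h_{t-\varepsilon}$ stays bounded as $\varepsilon\to0$.

(ii) Fatou's lemma gives $\nu\in\mathcal M$. We have $P_{\varepsilon-s_j}f_j\to P_\varepsilon\nu$ pointwise and $U(\varepsilon)\ge V_{\varepsilon-s_j}f_j$. By (5) and Fatou's lemma,
$$\|(P_\varepsilon\nu-U(\varepsilon))^+\|_1\le C\limsup_j\int_0^\varepsilon\|P_\tau f_j\|_p^p\,d\tau.$$
Now apply (i).

(iii) The functions $\max(u_{\nu_1}(s),u_{\nu_2}(s))$ are at most $P_s(\nu_1+\nu_2)$. They are therefore tight and satisfy (7) as $s\to0$. Any weak limit dominates $\nu_1$ and $\nu_2$. ∎

For a solution $u$, define
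$$v=\sup_{\nu\in\mathcal I(u)}u_\nu,\qquad w=u-v.\tag{8}$$
Since the $u_\nu$ are continuous, a countable subfamily has the same supremum. By (iii), $v$ is a σ-moderate solution. The main question is whether $w=0$.

## 3. Measures of finite energy on paths

In Sections 3 and 4 we assume $\gamma q>1$. Fix $\eta\in(0,1)$ with $\gamma\eta q>1$, and put
$$\theta=\gamma\eta/r>1/p.$$
Fix $t\le1$, and start $X$ from $\pi$, which is a Dirac mass or Lebesgue measure. Write $Z_s=X_{t-s}$ and $\mathcal F_s=\sigma(Z_\sigma:s\le\sigma\le t)$. These σ-fields increase as $s\downarrow0$.

A *flow* is a finite measure $Q$ on paths $(Z_s)_{0<s\le t}$ that has a density $N_s$ with respect to $\mathbb P_\pi$ on each $\mathcal F_s$. It may be singular on the full σ-field. Its *energy* is
$$\mathcal E(Q)=\int_0^t\mathbb E_\pi N_s^p\,ds.$$
Put $s_j=2^{-j}t$ and $e_j=\|N_{s_j}\|_{L^p(\mathbb P_\pi)}$. Since $N$ is a martingale, $e_j$ increases and $\sum s_je_j^p\le2\mathcal E(Q)$.

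Let $M=Ct^{-d/\alpha}$ in the Dirac case and $M=C$ in the Lebesgue case, so that $M$ bounds the $\mathbb P_\pi$-density of $Z_s$ for $s\le t/2$.

For $j\ge1$ and $s_j\le\tau\le1$, define
$$B_j=\{|Z_{s_j}-Z_{s_{j-1}}|>\rho_j\},\qquad\rho_j=c_0\tau^{1/\alpha}(s_j/\tau)^{(1-\eta)/\alpha},$$
where $c_0=1-2^{-(1-\eta)/\alpha}$. These radii have sum at most $\tau^{1/\alpha}$. By (H1),
$$\mathbb P_\pi(B_j\mid\mathcal F_{s_{j-1}})\le C(s_j/\tau)^{r\theta}.\tag{9}$$

**Lemma 7.** *Let $Q$ be a flow of finite energy $\mathcal E$. Then $Z_0=\lim Z_{s_j}$ exists $Q$-a.e. Let $\nu_j$ and $\nu_\infty$ be the images of $Q$ under $Z_{s_j}$ and $Z_0$.*

(i) *For $t\le\tau\le1$ and Borel $D$,*
$$Q(Z_t\in D,\ |Z_0-Z_t|>\tau^{1/\alpha})\le C\pi(D)^{1/r}\sum_{j\ge1}(s_j/\tau)^\theta e_j.$$
*The sum is at most $C(t/\tau)^\theta(\mathcal E/t)^{1/p}$.*

(ii) $\displaystyle\int_0^t\sup_{1\le n\le\infty}\|P_\tau\nu_n\|_p^p\,d\tau\le CM^q\mathcal E$.

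(iii) *In the Lebesgue case, $\|\nu_\infty\|_*^p\le C\|\nu_0\|_*^p+C\mathcal E$.*

*Proof.* Hölder's inequality and (9) give
$$Q(\{Z_t\in D\}\cap B_j)\le C\pi(D)^{1/r}(s_j/\tau)^\theta e_j.$$
Use $e_j\le(2\mathcal E/s_j)^{1/p}$ and $\theta>1/p$. By Borel–Cantelli with bounded $D$, only finitely many $B_j$ occur. This proves the convergence and (i).

Next, let $1\le i\le n\le\infty$ with $i$ finite, and let $s_i\le\tau$. For $j>i$, let $f_j(y)dy=Q(B_j,\,Z_{s_j}\in dy)$. By (H1), the corresponding density under $\mathbb P_\pi$ is at most $CM(s_j/\tau)^{r\theta}$. Hölder's inequality, conditionally on $Z_{s_j}$, gives
$$\|f_j\|_p\le CM^{1/r}(s_j/\tau)^\theta e_j.$$
Similarly, the density of $\nu_i$ has $L^p$ norm at most $M^{1/r}e_i$.

Split $Q$ according to the last $j\in(i,n]$ for which $B_j$ occurs, taking $j=i$ if there is none. On each piece, the position at step $n$ is within $\tau^{1/\alpha}$ of $Z_{s_j}$. Lemma 5 gives
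$$\|P_\tau\nu_n\|_p\le C\|P_\tau\nu_i\|_p+CM^{1/r}\sum_{j>i}(s_j/\tau)^\theta e_j.\tag{10}$$
For $\tau\in[s_i,2s_i)$ it follows that
$$s_i^{1/p}\|P_\tau\nu_n\|_p\le CM^{1/r}\sum_{j\ge i}2^{-(j-i)(\theta-1/p)}s_j^{1/p}e_j.$$
This also holds for $1\le n<i$, because $e_n\le e_i$. Young's inequality in $\ell^p$ proves (ii).

In the Lebesgue case, (10) also holds with $i=0$. Integrate its $p$th power over $\tau\in(t,1)$, use the bound in (i), and add (ii). This proves (iii). ∎

**The flow of a pair of solutions.** Let $v\le u$ be solutions, with $w,W$ as in (4). Time integrals below are taken along $(\sigma,Z_\sigma)$. By (4),
$$N_s=w(s,Z_s)\exp\Big(-\int_s^tW\Big)$$
is a $\mathbb P_x$-martingale. The projective limit theorem gives a flow $Q_{t,x}$ with these densities and mass $w(t,x)$.

These flows have the Markov property: the continuation after time $s$ is $e^{-\int_s^tW}Q_{s,Z_s}$. Since $w^q\le W$,
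$$\mathcal E(Q_{t,x})=\int\!\!\int_0^tN_s^q\,ds\,dQ_{t,x}\le\int\!\!\int_0^tWe^{-q\int_s^tW}ds\,dQ_{t,x}\le\frac{w(t,x)}q.\tag{11}$$

## 4. Proof of Theorem 1 and Corollary 2

### Every solution is σ-moderate

Take $v,w$ as in (8), and let $Q_{t,x}$ be the flows of the pair $(u,v)$.

**Step 1: $\int_0^tv^q<\infty$, $Q_{t,x}$-a.e.**

Let $B$ be the event that the integral diverges. For every $s<t$, on $B$ we have
$$q\int_0^sv(\sigma,Z_\sigma)^q\,e^{-q\int_\sigma^sv^q}\,d\sigma=1.$$
Let $\widetilde N$ be the martingale of the pair $(v,0)$, and put $D=e^{-\int_s^tW}$. Since $W\ge pv^q$, we have $D^{1/r}\le e^{-q\int_s^tv^q}$. Therefore
$$Q_{t,x}(B)\le q\,\mathbb E_x\!\int_0^sD^{-1/r}N_\sigma\widetilde N_\sigma^q\,d\sigma\le q\Big(\mathbb E_x\big[D\,\mathcal E(Q_{s,Z_s})\big]\Big)^{1/p}\Big(\int_0^s\mathbb E_x\widetilde N_\sigma^p\,d\sigma\Big)^{1/r}.$$
By (11) and (4), the first expectation on the right is at most $w(t,x)/q$. The last factor tends to zero as $s\to0$, by (11) for $(v,0)$. Thus $Q_{t,x}(B)=0$.

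**Step 2: every multiple of the endpoint measure $\nu_\infty$ of $Q_{t,x}$ belongs to $\mathcal I(u)$.**

For $n\ge1$, the density $f_n$ of $\nu_n$ is at most $Mw(s_n)$. If $\zeta\in\mathcal I(u)$, then
$$u_\zeta(s_n)+f_n/M\le v(s_n)+w(s_n)=u(s_n).$$
The left side converges weakly to $\zeta+\nu_\infty/M$. It satisfies (7), by Lemma 7(ii) and $u_\zeta(s)\le P_s\zeta$. Hence $\zeta+\nu_\infty/M\in\mathcal I(u)$. Start with $\zeta=0$ and iterate.

**Step 3: an estimate for smaller flows.**

Let $Q'\le Q_{t,x}$ have densities $N'$ and endpoint measure $\nu'$. Step 2 gives $u_{k\nu'}\le v$ for every $k>0$. By (6) and Lemma 7(ii),
$$kP_t\nu'(x)\le v(t,x)+Ck^pM^p\mathcal E(Q').$$
Optimizing in $k$ gives $P_t\nu'(x)\le CM(v(t,x)^q\mathcal E(Q'))^{1/p}$.

Let $K\ge1$ and $Kt\le1$. By (H3), the last inequality controls the mass of $\nu'$ in $B(x,(Kt)^{1/\alpha})$. Lemma 7(i), with $\tau=Kt$, controls the rest. Thus the total mass satisfies
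$$|Q'|\le C_K\big(v(t,x)^q\mathcal E(Q')\big)^{1/p}+CK^{-\theta}\sum_{j\ge1}2^{-j\theta}\|N'_{2^{-j}t}\|_p,\tag{12}$$
where $C$ does not depend on $K$.

**Step 4: $w=0$.**

Suppose otherwise, and fix $K\ge1$ and $\delta>0$. By Step 1 and the Markov property, there are $T\le1/K$ and $x_0$ for which
$$Q^*=\mathbf 1\Big\{\int_0^Tv^q\le\delta\Big\}\,Q_{T,x_0}$$
is nonzero. Its energy $\mathcal E^*$ is finite and positive. Its density $N^*_s$ vanishes where $\int_s^Tv^q>\delta$.

Given $\mathcal F_t$, its continuation is
$$Q'=e^{-\int_t^TW}\,\mathbf 1\Big\{\int_0^tv^q\le\delta-\int_t^Tv^q\Big\}\,Q_{t,Z_t}.$$
This flow has mass $N^*_t$ and densities $N^*_s$ for $s<t$. By (12),
$$N_t^*\le C_K\Big(v(t,Z_t)^q\int_0^t\mathbb E[(N_s^*)^p\mid\mathcal F_t]\,ds\Big)^{1/p}+CK^{-\theta}\sum_{j\ge1}2^{-j\theta}\,\mathbb E[(N^*_{2^{-j}t})^p\mid\mathcal F_t]^{1/p}.$$
Take norms in $L^p(dt\otimes\mathbb P_{x_0})$ over $(0,T)$. We have
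$$\mathbb E\int_0^T(N_s^*)^p\int_s^Tv(t,Z_t)^q\,dt\,ds\le\delta\mathcal E^*,\qquad\int_0^T\mathbb E(N^*_{2^{-j}t})^p\,dt\le2^j\mathcal E^*.$$
Dividing by $(\mathcal E^*)^{1/p}$ gives
$$1\le C_K\delta^{1/p}+CK^{-\theta}\sum_{j\ge1}2^{-j(\theta-1/p)}.$$
This is false if $K$ is chosen large and then $\delta$ small. Hence $u=v$.

### Identification of the data

Let $\mu_n\uparrow\mu$ and $u=\lim u_{\mu_n}$. We prove that, for $\nu\in\mathcal M$,
$$u_\nu\le u\iff\nu(O)\le\mu(O)\text{ for all quasi-open }O.\tag{13}$$
This gives the rest of (a), and (b).

Assume the right side. Let $\mathcal C$ be the convex set of measures dominated by some $\mu_n$. For $f,\phi$ as in (C2),
$$\iint f\,P_t\nu\,dx\,dt=\int\phi\,d\nu\le\int_0^\infty\nu(\phi>\lambda)\,d\lambda\le\int\phi^+d\mu=\sup_{\zeta\in\mathcal C}\int\phi\,d\zeta.$$
By the Hahn–Banach theorem, there are $\zeta_j\in\mathcal C$ with $P_\cdot\zeta_j\to P_\cdot\nu$ in $L^p((0,1)\times\mathbb R^d)$ and almost everywhere. Since $u_{\zeta_j}\le u$, (6) and Fatou's lemma give, for almost every $\varepsilon$,
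$$\|(P_\varepsilon\nu-u(\varepsilon))^+\|_1\le C\int_0^\varepsilon\|P_s\nu\|_p^p\,ds.$$
Lemma 6(i) yields $u_\nu\le u$.

Conversely, assume $u_\nu\le u$. For each small $t$, choose $n$ so that $f_t=\min(u_\nu(t),u_{\mu_n}(t))$ is within $t$ of $u_\nu(t)$ in $L^1$. Then $f_t\,dx\to\nu$ weakly and $\|f_t\,dx\|_*\le C\|\nu\|_*$. Using the flows of the pair $(u_{\mu_n},0)$, set
$$Q=\int\frac{f_t(x)}{u_{\mu_n}(t,x)}\,Q_{t,x}\,dx,\qquad 0/0:=0.$$
This flow starts from Lebesgue measure. By (11), its energy is at most $\|f_t\|_1/q$, which is bounded in $t$. Its endpoint measure $\zeta_t$ has three properties.

* $\|\zeta_t\|_*\le C_\nu$, by Lemma 7(iii).
* $\zeta_t\le\kappa(t)\mu$, because the $Q$-density of $Z_s$ is at most $\kappa(t)u_{\mu_n}(s)$.
* $\liminf_{t\to0}\zeta_t(U)\ge\nu(U)$ for open $U$. To see this, apply Lemma 7(i) to open $D\Subset U$, with $\tau$ small and fixed.

If $G$ and $O\cup G$ are open, these properties and (C1) give
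$$\nu(O)\le\liminf_{t\to0}\zeta_t(O\cup G)\le\mu(O)+C_\nu\mathrm{Cap}(G)^{1/r}.$$
This proves (13).

### Initial values

For $\nu\in\mathcal M$, the sequence $u_\nu(s_j,Z_{s_j})$ is a $\mathbb P_x$-submartingale. Fix $\rho\le1$, let $t\le\tau=\rho^\alpha$, and stop at the first $j$ for which $B_j$ occurs. By (3) and (9),
$$u_\nu(t,x)\le\int_{B(x,\rho)}h_{t-s_n}(x,y)u_\nu(s_n,y)\,dy+C\sum_{j\ge1}s_j^{-1/q}(s_j/\tau)^{\gamma\eta}.$$
Let $n\to\infty$ and then $\nu\uparrow\mu$. We obtain
$$u_\mu(t,x)\le\int_{B(x,\rho)}h_t(x,y)\,\mu(dy)+C_\rho\,t^{\gamma\eta-1/q}.\tag{14}$$
The last exponent is positive. Integrating over $F$, with $\rho$ small, gives the first inequality in (c). The second follows from $u_\mu\ge u_{\mu_n}$. ∎

### Proof of Corollary 2

Suppose $\mu\in\mathcal N$, $\mu\ge g\,dx$, and $\mu=g\,dx$ off $\Sigma$. Then $u_\mu$ satisfies (2). The upper bound follows from (14). The lower bound follows from (6), applied to $f\,dx$ with $f\in C_c$ and $0\le f\le g$.

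Now let $u=u_\mu$ be any solution of (2). For $f$ as above, Lemma 6(ii) applied to $\min(f,u(s))$ gives $u\ge u_{f\,dx}$. Hence $u\ge u_{g\,dx}$. By (c), $\mu=g\,dx$ off $\Sigma$. If the stated condition holds, then $\mu(O)\le\int_Og$ for all quasi-open $O$, so $u=u_{g\,dx}$ by (b).

If the condition fails for $O$, choose a nonzero $\nu\in\mathcal M$ carried by $O\cap\Sigma$. Then $u_{g\,dx+\nu}$ satisfies (2), and it differs from $u_{g\,dx}$ by (b). ∎

## 5. The fractional Laplacian

Let $L=-(-\Delta)^{\alpha/2}$. Put
$$k_\rho(x,y)=(\rho+|x-y|)^{-d-\alpha},\qquad J_\rho u(t,x)=\int_0^t\!\!\int k_\rho(x,y)u(s,y)\,dy\,ds.$$
We use the classical estimate $h_t\asymp t\,k_{t^{1/\alpha}}$. We also use that $h_t(0,y)$, its time derivative and its first two space derivatives are bounded on $\{t>0,\ |y|\ge1/4\}$.

The equation is invariant under $u\mapsto\lambda^{1/q}u(\lambda t,\lambda^{1/\alpha}x)$, and $V_t$ is an $L^1$ contraction. Call $(qt)^{-1/q}$ the *flat* solution.

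### 5.1 Two pointwise estimates

The first estimate is a quantitative form of the instantaneous propagation found by Evans and Perkins for superprocesses; see [H].

**Lemma 8.** *If $q\le1$, every solution satisfies*
$$u(t,x)\ge c\min\big(t^{-1/q},\,J_{t^{1/\alpha}}u(t,x)\big).$$
*In particular, $J_\rho u$ is finite unless $u$ is flat.*

*Proof.* By scaling, take $(t,x)=(1,0)$. Let $m(s)=\int k_1(0,y)u(s,y)dy$. By (3) and (4), $u(1,0)\ge c\,m(1/2)$. Also $m(s)\le Cm(1/2)$ for $s\in[1/2,1]$. It therefore suffices to prove
$$m(1/2)\ge c\int_a^{1/2}m\qquad\text{whenever }\int_a^{1/2}m\le1,\quad 0<a<1/2.\tag{15}$$

Write $X$ as the sum of a Lévy process $X'$ and an independent compound Poisson process with jump kernel $c\,k_1$. Put $Z'_s=X'_{1/2-s}$. Decomposing the Feynman–Kac formula at the first compound Poisson jump gives
$$u(1/2,x)\ge c\,\mathbb E_x\int_a^{1/2}e^{-\int_s^{1/2}u(\sigma,Z'_\sigma)^qd\sigma}\int k_1(Z'_s,y)u(s,y)\,dy\,ds.$$
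Start $X'$ uniformly in the unit ball. Choose $R$ so that it stays in $B(0,R)$ up to time $1/2$ with probability at least $3/4$. Its density is bounded and $u^q\le1+u$, so
$$\mathbb E\int_a^{1/2}u(\sigma,Z'_\sigma)^q\,\mathbf 1_{|Z'_\sigma|\le R}\,d\sigma\le C.$$
Thus, with probability at least $1/2$, the path stays in $B(0,R)$ and the exponential factor is bounded below. On this event the integral in $y$ is at least $c\,m(s)$. This proves (15).

If $J_\rho u$ is infinite at one point, it is infinite for all $\rho,t,x$. Then $u(s)\ge cs^{-1/q}$. Hence $u(t)\ge V_{t-s}(cs^{-1/q})$, which tends to $(qt)^{-1/q}$ as $s\to0$. ∎

**Lemma 9.** *Let $w\ge0$ be a difference of solutions, with $w(s)\to0$ in $L^1(B(x,\rho/2))$ as $s\to0$. Then $w(t,x)\le CJ_\rho w(t,x)$ for $t\le\rho^\alpha$.*

*Proof.* Take $x=0$ and $\rho=1$. Let $\chi$ be a smooth cutoff supported in $B(0,1/2)$ and equal to one on $B(0,1/4)$. Put $H(s,y)=h_{t+\varepsilon-s}(0,y)$ and $\varphi=\chi H$.

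The function $(\partial_s+L)\varphi=-(\partial_s+L)((1-\chi)H)$ is uniformly bounded. For $|y|>1$ it equals $c\int\varphi(s,z)|y-z|^{-d-\alpha}dz$. Hence $|(\partial_s+L)\varphi|\le Ck_1(0,\cdot)$.

Test $\partial_sw\le Lw$ against $\varphi$ on $(a,t)$. Let $a\to0$ and then $\varepsilon\to0$. ∎

### 5.2 Proof of Theorem 3(a)

Assume $q<\alpha/d$. Since $\|P_s\nu\|_p^p\le Cs^{-dq/\alpha}|\nu|^p$, every finite measure is in $\mathcal M$, and (7) is automatic. By Lemma 6(ii) and a diagonal argument, $\mathcal I(U)$ is weakly closed for every supersolution $U$.

**The trace.** Let $\Sigma$ be the closed set of points $z$ such that $\limsup_{s\to0}\int_{B(z,\rho)}U(s)=\infty$ for every $\rho>0$. Let $\mu$ be the supremum of the restrictions to $\Sigma^c$ of the elements of $\mathcal I(U)$.

For compact $F\subset\Sigma^c$, every weak limit of $\mathbf 1_FU(s)dx$ belongs to $\mathcal I(U)$. Also $U\ge u_\nu$ for $\nu\in\mathcal I(U)$. Together these facts show that $\mu$ is a Radon measure and $U(s)dx\to\mu$ vaguely on $\Sigma^c$. So $(\Sigma,\mu)$ is the initial trace in the sense of [MV, CV].

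For $z\in\Sigma$ and $k>0$, choose $f_j\le U(s_j)$ of mass $k$ and supported in $B(z,1/j)$. This shows that $k\delta_z\in\mathcal I(U)$. The set $\mathcal I(U)$ is directed, weakly closed and stable under passing to smaller measures. Consequently,
$$\mathcal I(U)=\{\nu\text{ finite}:\ \nu|_{\Sigma^c}\le\mu\}.\tag{16}$$

Thus the trace of a solution $u$ determines the function $v$ in (8), and $v$ has the same trace. In particular, $w(s)\to0$ in $L^1_{\rm loc}(\Sigma^c)$. It remains to prove $w=0$. By Theorem 1 we may assume $q\le1$.

**Reduction to $w\le Cv$.** We use a convexity argument of Marcus and Véron. If $w\le Cv$, put $U=v-\varepsilon w$ with $\varepsilon=1/(2C)$. Since $v=(U+\varepsilon u)/(1+\varepsilon)$ and $V_t$ is concave, $U$ is a supersolution. It satisfies $v/2\le U\le v$ and has the same trace as $u$. By (16), $v\le U$, so $w=0$.

Let $\varrho(x)=\operatorname{dist}(x,\Sigma)$. By scaling, (6) holds for all $t$. Apply it to $k\delta_z$ with $z\in\Sigma$ and $k$ a small multiple of $t^{d/\alpha-1/q}$. For each $A$ this gives
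$$v(t,x)\ge c_At^{-1/q}\qquad\text{if }\varrho(x)^\alpha\le2At.\tag{17}$$
In particular, $w\le Cv$ where $t\ge\varrho(x)^\alpha$.

We may therefore assume $\Sigma\ne\mathbb R^d$. Then $u$ is not flat, so $J_\rho u<\infty$. If $\Sigma$ is empty, Lemma 9 with $\rho\to\infty$ gives $w=0$. So assume also that $\Sigma\ne\emptyset$.

Fix $T>0$. No constant below depends on $T$. On $\Sigma^c$ define $k(x,y)=k_{\varrho(x)}(x,y)$ and
$$\Phi_v(y)=\int_0^{T\wedge\varrho(y)^\alpha}v(s,y)\,ds,\qquad G_v(x)=\int_{\Sigma^c}k(x,y)\Phi_v(y)\,dy.$$
Define $\Phi_w,G_w$ in the same way. Both $G_v$ and $G_w$ are finite, and $G_v>0$. Put $\lambda=G_w/G_v$. We will show that $\lambda$ is bounded. The argument is in the spirit of Verbitsky's work on sublinear integral equations [V].

For $s\le T\wedge\varrho(y)^\alpha$, Lemma 9 and (17) give $w(s,y)\le CG_w(y)+CJ_{\varrho(y)}v(s,y)$. By (3) and Lemma 8,
$$w(s,y)\le C\min\big(s^{-1/q},G_w(y)\big)+Cv(s,y).\tag{18}$$
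The triangle inequality and the Lipschitz property of $\varrho$ give $k(x,y)\asymp k(y,x)$ and
$$k(x,y)k(y,z)\le Ck(x,z)\big(k(x,y)+k(y,z)\big),\qquad\int_{\varrho(y)^\alpha\ge s}k(x,y)\,dy\le C/s.\tag{19}$$

**Far from $\Sigma$.** Fix $A\ge1$. By (18), $\Phi_w\le CTG_w+C\Phi_v$. Hence (19) gives
$$\int_{\varrho(y)^\alpha\ge AT}k(x,y)\Phi_w(y)\,dy\le\frac CAG_w(x)+CG_v(x).\tag{20}$$

**Near $\Sigma$.** Suppose $0<\varrho(y)^\alpha<AT$. Let $\tau$ be the largest number in $(0,\varrho(y)^\alpha/(2A)]$ with $J_{\varrho(y)}v(\tau,y)\le\tau^{-1/q}$.

By Lemma 8 and (17), $v(s,y)\ge c_As^{-1/q}$ for all $s\ge\tau$. Since $2\tau\le T\wedge\varrho(y)^\alpha$, this gives $\Phi_v(y)\ge c_A\tau^{1-1/q}$. Also, by (3) and (19),
$$G_v(y)\le J_{\varrho(y)}v(\tau,y)+C\int_\tau^\infty s^{-1/q-1}ds\le C\tau^{-1/q}.$$
Put $\beta=1-q/2\in(0,1)$. Since $\min(s^{-1/q},G_w)\le s^{-1/2}G_w^\beta$,
$$\int_0^\tau\min\big(s^{-1/q},G_w(y)\big)\,ds\le C\lambda(y)^\beta\tau^{1-1/q}.$$
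Use (18) for $s\le\tau$, and $w\le C_Av$ for $s\ge\tau$. We obtain
$$\Phi_w(y)\le C_A\big(1+\lambda(y)^\beta\big)\Phi_v(y).\tag{21}$$

**A maximal inequality.** We claim that
$$\int k(x,y)\lambda(y)^\beta\Phi_v(y)\,dy\le C\lambda(x)^\beta G_v(x).\tag{22}$$
Fix $x$. Let $\sigma_v(dy)=k(x,y)\Phi_v(y)dy$, and define $\sigma_w$ likewise. Their masses are $G_v(x)$ and $G_w(x)$. Put
$$b(y)=\big(\varrho(x)^2+|x-y|^2\big)^{1/2},\qquad\iota y=\frac{(y-x,\varrho(x))}{b(y)^2}\in\mathbb R^{d+1}.$$
This inversion satisfies $|\iota y-\iota z|=|y-z|/(b(y)b(z))$ and $|\iota y|=1/b(y)$. Since $\varrho(y)\le\sqrt2\,b(y)$, it follows that
$$\frac{k(y,z)}{k(x,z)}\asymp b(y)^{-d-\alpha}\Big(|\iota y-\iota z|+\frac{\varrho(y)}{b(y)^2}\Big)^{-d-\alpha}.$$
Now $\lambda(y)$ is the ratio of the integrals of this kernel against $\sigma_w(dz)$ and $\sigma_v(dz)$. For fixed $y$, the right side is a decreasing function of $|\iota y-\iota z|$. Thus
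$$\lambda(y)\le C\sup_{R>0}\frac{(\iota_*\sigma_w)(B(\iota y,R))}{(\iota_*\sigma_v)(B(\iota y,R))}.$$
The weak-type inequality for the centred maximal function of an arbitrary measure [Mt, Theorem 2.19] gives $\sigma_v(\lambda>\Lambda)\le C|\sigma_w|/\Lambda$. Integrating in $\Lambda$ yields $\int\lambda^\beta d\sigma_v\le C|\sigma_v|^{1-\beta}|\sigma_w|^\beta$, which is (22).

Combining (20)–(22), we get
$$\lambda(x)\le\frac CA\lambda(x)+C_A\big(1+\lambda(x)^\beta\big).$$
Choose $A$ large. Since $\lambda(x)$ is finite and $\beta<1$, it follows that $\lambda\le C$.

If $T\le\varrho(x)^\alpha$, then $G_v(x)\le J_{T^{1/\alpha}}v(T,x)$. So (18) and Lemma 8 give $w(T,x)\le Cv(T,x)$. As $T$ was arbitrary, the proof is complete. ∎

### 5.3 Proof of Theorem 3(b)

Assume $q\le1$, and write $[u]=\int_0^1\|u(t)\|_1dt$. The construction uses the fact that large data on an arbitrarily small ball can emit a prescribed mass through jumps.

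**Lemma 10.** *There is $c_1>0$ with the following property. Given $\delta,\tau>0$ and $0\le m\le c_1\tau^{d/\alpha-1/q}$, there is $a\ge0$ such that $U(t)=V_t(a\mathbf 1_{B(0,\delta)})$ satisfies*
$$\|U(\tau)\|_1=m,\qquad\int_0^\tau\|U(t)\|_1dt\le C\tau m,\qquad\|U(\tau)\|_\infty\le C\tau^{-d/\alpha}m,$$
*and $\int_{|x|>R}U(\tau)\le C\tau R^{-\alpha}m$ for $R\ge2\delta$. The constants do not depend on $\delta$.*

*Proof.* Scale to $\tau=1$. Let $y(t)=(a^{-q}+qt)^{-1/q}$. Since $U\le y$, (4) gives $U(t)\ge y(t)P_t\mathbf 1_{B(0,\delta)}$. Because $q\le1$, it follows that $[U]\to\infty$ as $a\to\infty$.

Both $[U]$ and $\|U(1)\|_1$ are continuous and nondecreasing in $a$, and vanish at $a=0$. While $[U]\le1$, we have $J_1U(1,\cdot)\le1$. Integrating Lemma 8 then gives $\|U(1)\|_1\ge c_1[U]$. Hence each $m\le c_1$ is attained with $[U]\le m/c_1$.

Since mass decreases in time, $\|U(1)\|_\infty\le C\|U(1/2)\|_1\le C[U]$. For the tail bound, test the equation against a smooth $\phi\ge0$ that vanishes on $B(0,R/2)$, equals one outside $B(0,R)$, and satisfies $|L\phi|\le CR^{-\alpha}$. ∎

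**Lemma 11.** *Let $f\ge0$ be bounded and vanish a.e. outside a bounded open set $O$. For each $\varepsilon>0$ there is a finite set $F\subset O$ with the following property. For every sufficiently small $\delta$, some bounded $f'\ge0$ supported in $F+B(0,\delta)$ satisfies $[Vf'-Vf]\le\varepsilon$.*

*Proof.* Constants here may depend on $f$. Fix $K\ge1$. Take a grid of side $\ell$ and put $\tau=(\ell/K)^\alpha$. Let $F$ be the set of centres of the cubes $R$ contained in $O$.

For small $\ell$, the masses $m_R=\int_Rf\le CK^d\tau^{d/\alpha}$ are admissible in Lemma 10. Let $U_R$ be the corresponding solution, translated to the centre of $R$, with any $\delta\le\ell/4$. Let $f'$ be the sum of their initial functions, and $u'=Vf'$. Then
$$\max_RU_R\le u'\le\sum_RU_R.$$
Put $\tilde f=\sum_R\mathbf 1_RU_R(\tau)$. Lemma 10 gives
$$\int_0^\tau\|u'\|_1\le C\tau,\quad\|u'(\tau)\|_1\le\|f\|_1,\quad\|u'(\tau)-\tilde f\|_1\le CK^{-\alpha},\quad\|\tilde f\|_\infty\le CK^d.$$
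It also gives $\sum_R|\int_R(\tilde f-f)|\le CK^{-\alpha}$.

Fix $\sigma>0$. The mass of $f$ outside the chosen cubes tends to zero with $\ell$, and $y\mapsto h_\sigma(\cdot,y)$ is uniformly continuous into $L^1$. Hence
$$\|P_\sigma(\tilde f-f)\|_1\le CK^{-\alpha}+o(1)$$
as $\ell\to0$, uniformly in $\delta$. By (5), and because $V_\tau f\to f$ in $L^1$,
$$\|u'(\tau+\sigma)-V_{\tau+\sigma}f\|_1\le CK^{-\alpha}+C_K\sigma+o(1).$$
By contraction, the same bound holds at all later times. Earlier times contribute at most $C(\tau+\sigma)$ to $[u'-Vf]$. Choose $K$ large, then $\sigma$ small, then $\ell$ small. ∎

Now assume also $q\ge\alpha/d$, so that finite sets have zero capacity. Start with an open ball $O_0$ and $f_0=\mathbf 1_{O_0}$.

Apply Lemma 11 repeatedly. Since $\delta$ is chosen after the finite set, we obtain functions $f_n$ vanishing a.e. outside a union $O_n$ of $N_n$ open balls of radius $\delta_n$, such that
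$$\overline{O_n}\subset O_{n-1},\qquad N_n\delta_n^{1/n}\le1/n,\qquad\mathrm{Cap}(O_n)\le1/n,$$
$$[Vf_n-Vf_{n-1}]\le2^{-n-1}[Vf_0].$$
The compact set $E=\bigcap\overline{O_n}$ has zero capacity and zero dimension.

By $L^1$ contraction and (5), $Vf_n$ converges uniformly on each $[s,\infty)\times\mathbb R^d$. Its limit $u$ is a solution, and $\tfrac12[Vf_0]\le[u]<\infty$.

Let $\phi\in C_b^2$ be nonnegative and vanish near $E$. For large $n$ we have $\int\phi f_n=0$. Testing the equation and passing to the limit gives
$$\int\phi\,u(t)\le\|L\phi\|_\infty\int_0^t\|u(s)\|_1ds\longrightarrow0\qquad(t\to0).$$
Lemma 9 upgrades this to uniform convergence outside each neighbourhood of $E$. If $u_\nu\le u$, then $\nu$ is carried by $E$, so $\nu=0$ by (C1). This proves (b).

Together with (a) and Theorem 1, this proves Theorem 3. ∎

## 6. Proof of Proposition 4

Here time runs forward to $T$, as in [P]. We use the following consequences of conditions (A)–(C) of that paper.

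The process $X$ starts at $(t,x)$. It has Lipschitz drift and diffusion coefficients, and a jump coefficient bounded by $C(1\wedge|e|)$, for a Lévy measure $\Pi(de)$. The function $g:\mathbb R^d\to[0,\infty]$ is continuous. For $y\ge0$, the driver satisfies
$$f(s,x,y,z,\psi)\le-a(s,x)y^p+f^0(s,x)+C|z|+C\Big(\int\psi(e)\,\omega(x,e)\,\Pi(de)\Big)^+.$$
Here $a>0$, $f^0\ge0$, the function $a^{-1/q}+f^0$ has polynomial growth, and $0\le\omega\le\vartheta\in L^2(\Pi)$.

The minimal solution $u(t,x)$ is the increasing limit of $Y_t$, where $Y$ is the bounded nonnegative solution with terminal value $g(X_T)\wedge n$ and a truncated driver at most $f$. The inequality $\liminf u\ge g$ at time $T$ is proved in [P]. We prove the reverse inequality.

By Girsanov's theorem, there is an equivalent probability $Q$ under which $Y_s+\int_t^s(f^0-aY^p)$ is a local submartingale. The Brownian drift change is bounded, and the jump intensity is multiplied by a factor in $[1,1+C\vartheta]$. Standard moment estimates therefore give, for $m\ge2$, $s'<s$, and uniformly in $n$,
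$$\mathbb E^Q\big[|X_s-X_{s'}|^m\mid\mathcal F_{s'}\big]\le C_m(1+|X_{s'}|^m)(s-s').\tag{23}$$
Apply Itô's formula to $(T-s)^rY_s$, and use $ry-ay^p\le Ca^{-1/q}$ with $y=(T-s)^{1/q}Y_s$. For some $m$, this yields
$$Y_s\le C(1+|X_s|^m)(T-s)^{-1/q}.\tag{24}$$

Use the events $B_j$ of Section 3 with $\alpha=2$, $\gamma=1$, $\tau=\rho^2$, $s_j=2^{-j}(T-t)$ and $Z_s=X_{T-s}$. For $x$ in a bounded set, (23), (24) and Chebyshev's inequality give
$$\mathbb E^Q[Y_{T-s_j};B_j]\le Cs_j^{-1/q}\,s_j/\rho_j^2\le C_\rho s_j^{\eta-1/q}.$$
Stop $Y+\int f^0$ at the first time $T-s_j$ for which $B_j$ occurs, or at $T$ if none does. In the latter case $|X_T-x|\le\rho$. Letting $n\to\infty$, we obtain
$$u(t,x)\le\sup_{B(x,\rho)}g+C(T-t)+C_\rho(T-t)^{\eta-1/q}.$$
Let $(t,x)\to(T,x_0)$ and then $\rho\to0$. ∎

The condition $p>2$ cannot be weakened, as the following example in the spirit of [CDP] shows. Take a Poisson process, the driver $-y^p$, and $\{g=\infty\}=[1,\infty)$. Then $y(s)=u(T-s,0)$ solves $y'=(qs)^{-1/q}-y-y^p$. If $q\le1$, no solution of this equation stays bounded as $s\to0$.
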